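\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\sCat}{\mathsf{sCat}_\omega}
\newcommand{\Catf}{\mathsf{Cat}^{\mathrm f}_\omega}
\newcommand{\Cat}{\mathsf{Cat}_\omega}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
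\newcommand{\bS}{\mathbf{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\atom}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Face}{Face}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{An $(\infty,n)$-Categorical Pasting Theorem with Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(\infty,n)$-categorical pasting theorem says that certain computads are free not only as strict but also as weak higher categories. We let each generating cell carry, through the Gray tensor product, a coefficient which is an arbitrary strict $\omega$-category, and we determine exactly which computads satisfy the resulting theorem. They are those whose generators all have the shape of a strongly loop-free Steiner complex. For these computads the coefficient may vary from cell to cell along arbitrary functors. For every other computad the theorem already fails for a constant gaunt coefficient.

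We also give a sharp form of Campion's theorem on pushouts, with no hypothesis on the functors. A pushout square of finite computads, each satisfying the pasting theorem, remains a pushout of flagged $(\infty,\infty)$-categories if and only if the numbers of generators add up in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A computad $P$ is a recipe for building a strict $\omega$-category $FP$ by attaching globes. Call $P$ \emph{pastable} if the attaching squares remain pushouts of weak higher categories. After the two-dimensional results of \cite{columbus} and \cite{horr}, Campion \cite{campion} gave a pasting theorem in all dimensions, whose scope includes the loop-free complexes of Steiner. Chanavat \cite{chanavat} extended it to directed complexes with frame-acyclic molecules.

In these theorems every object is free, and one leg of every pushout is a cofibration. Many colimits met in practice are different. A mapping cylinder, or the lax realization of a semi-simplicial object, has the combinatorics of a computad, but each cell is tensored with an arbitrary $\omega$-category. This note determines when such colimits can be computed strictly. We consider three questions.

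\begin{enumerate}
\item[(A)] What are the cells of the weak colimit? Without coefficients, the pasting theorem reduces this to a strict description such as Steiner's tables \cite{steiner}.
\item[(B)] For which computads does the pasting theorem survive the introduction of coefficients? Loubaton showed that the Gray cylinder and the Gray cones of a gaunt $\omega$-category are gaunt \cite[Theorem 4.3.3.26]{loubaton}, and treated Gray products with objects of $\Theta$ in \cite[\S1.4]{loubaton-eff}. Chanavat \cite{chanavat} showed that the weak Gray product of two directed complexes with acyclic atoms is computed combinatorially. Whether the Gray product always preserves gauntness is left open in \cite[Remark 2.4.10]{masuda}.
\item[(C)] Which pushouts of pastable computads are preserved? In \cite[Theorem C]{campion}, one leg is required to be a folk cofibration and the other to be monic.
\end{enumerate}

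Say that $P$ is \emph{locally acyclic} if each of its generators lies in the image of a map of computads from a strong Steiner complex. Each generator $p$ then has a well-defined shape $Q_p$. A \emph{coefficient system} $\bC$ assigns a higher category $C_p$ to each generator, and functorially a map $C_p\to C_{p'}$ to each face $p'$ of $p$. Gluing the Gray products of $Q_p$ with $C_p$ gives an object $P\boxtimes\bC$ of the $\infty$-category $\Catf$ of flagged $(\infty,\infty)$-categories (Definition~\ref{def:coeff}).

\begin{thma}[see Theorem~\ref{thm:cells}]
Let $P$ be locally acyclic and let $\mu:\theta\to FP$ be a functor with $\theta\in\Theta$. There is an explicit diagram $\bL(\mu)$ of finite Steiner complexes such that, for every coefficient system $\bC$, the space of lifts of $\mu$ to $P\boxtimes\bC$ is $\Map(\bL(\mu),\bC)$.
\end{thma}

When the $C_p$ are strict, the same gluing can be done in strict $\omega$-categories. The result $P\otimes\bC$ is assembled by the strict pushouts
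\begin{equation}\label{eq:square}
\begin{tikzcd}
\coprod_{p\in P_n}\partial\GG_n\otimes C_p \ar[r]\ar[d] & \coprod_{p\in P_n}\GG_n\otimes C_p\ar[d]\\
P_{\le n-1}\otimes\bC\ar[r] & P_{\le n}\otimes\bC .
\end{tikzcd}
\end{equation}
For a constant coefficient $C$ we have $P\otimes\bC=FP\otimes C$, and the square makes sense for every computad. The usual pasting theorem concerns the case where $C$ is a point. Our main result is the following.

\begin{thmb}[see Corollary~\ref{cor:suff} and Theorem~\ref{thm:nec}]
For an arbitrary computad $P$, the following are equivalent.
\begin{enumerate}
\item $P$ is locally acyclic.
\item For every constant strict coefficient, the squares \eqref{eq:square} are pushouts in $\Catf$.
\item For every constant gaunt coefficient, they are pushouts of $(\infty,\infty)$-categories.
\end{enumerate}
When these conditions hold, the squares \eqref{eq:square} are pushouts in $\Catf$ for every coefficient system of strict $\omega$-categories.
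\end{thmb}

The answer to the third question is a count.

\begin{thmc}[see Theorem~\ref{thm:count}]
Let $A,B,C,D$ be finite pastable computads, and let
\begin{equation}\label{eq:po}
\begin{tikzcd}
FA\ar[r]\ar[d] & FB\ar[d]\\ FC\ar[r] & FD
\end{tikzcd}
\end{equation}
be a pushout of strict $\omega$-categories, along arbitrary functors. It is a pushout in $\Catf$ if and only if $|A_k|+|D_k|=|B_k|+|C_k|$ for every $k$.
\end{thmc}

The count says that the map of chain complexes $\lambda FA\to\lambda FB\oplus\lambda FC$ is injective. This is automatic when one leg is a folk cofibration.

\subsection*{Locally acyclic computads}
Strong Steiner complexes are locally acyclic, as are the computads presented by globular, semi-simplicial and precubical sets. So are the directed complexes with acyclic atoms of \cite{chanavat}, by \cite[Proposition 11.2.35]{hadzihasanovic}. A locally acyclic computad is non-unital in the sense of \cite{henry}, and in dimension $2$ the converse holds. From dimension $3$ on there are pastable non-unital computads which are not locally acyclic (Example~\ref{eg:tetra}). We claim no new pastable computads: the content of Theorem~B lies in the varying coefficients and in the necessity of (1).

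\subsection*{Flagged and complete categories}
A pushout in $\Catf$ remains one after Rezk completion, so our positive results hold for $(\infty,\infty)$-categories too. The necessity in Theorem~B is proved after completion, which is the stronger statement. The necessity in Theorem~C is special to the flagged setting. The pushout of $[0]\leftarrow[1]\to[0]$ fails the count, but it is preserved after completion.

\subsection*{Applications}
Take for $P$ the graph with one vertex and one loop. Theorem~B then says that, for any strict $C$, \emph{every} strict cobase change of $\partial\GG_1\otimes C\to\GG_1\otimes C$ is a weak one. This covers lax mapping cylinders and lax cocomma objects of arbitrary strict functors. Next take for $P$ the terminal semi-simplicial set. We find that for any semi-simplicial object $C_\bullet$ in strict $\omega$-categories, the coend $\int^{[n]}\mathcal O_n\otimes C_n$ against the orientals is the same in the strict and weak senses. In the other direction, Example~\ref{eg:tetra} gives a finite $3$-dimensional Steiner complex whose weak Gray product with some gaunt $4$-category is not gaunt. We do not classify the non-free $\omega$-categories whose Gray product preserves strictness.

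\subsection*{Outline of Proofs}
A lift of $\mu$ to a tensor product of chain complexes is a family of chains satisfying linear equations. These equations are corepresented by a complex $L(\mu)$, a directed form of the dual cell decomposition. Strong loop-freeness of the shape of $\mu$ makes $L(\mu)$ a Steiner complex. Theorem~A then follows from the ordinary pasting theorem and the Yoneda lemma. For strict coefficients the mapping spaces in Theorem~A are sets, and this gives the positive part of Theorem~B.

For the converse, take a generator $u$ of least dimension with no acyclic shape, and surround it by generic whiskers with coefficients. We find two coefficient cells, lying over the same face of $u$, one of which must be composed before $u$ and the other after. We impose a relation on the coefficients which may be used in the presence of either cell. One equation then has two proofs, and a Mayer--Vietoris class shows that they are not homotopic in the weak pushout.

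For Theorem~C, we read the pushout as a presentation, and sort its generators and relations by their images in $FD$. The count forces each piece to be either a tree or a balanced presentation of the trivial monoid.

\subsection*{Outline of Paper}
Section~\ref{sec:steiner} contains the strict combinatorics and Section~\ref{sec:weak} the homotopical background. Section~\ref{sec:cells} proves Theorem~A and the positive part of Theorem~B, and Section~\ref{sec:nec} proves the converse. Section~\ref{sec:count} proves Theorem~C, and is almost independent of the rest.

\subsection{Notation and Conventions}
We identify a cell of a strict $\omega$-category with its identities, and $\dim y$ is the least $k$ for which $y$ is a $k$-cell. The $k$-source and $k$-target are $\partial_k^-y$ and $\partial_k^+y$. The composite $y\circ_ky'$ is defined when $\partial^+_ky=\partial^-_ky'$. Being a \emph{factor} is the least preorder for which $y$ and $y'$ are factors of $y\circ_ky'$. In particular, boundaries are factors. A set of cells is \emph{closed} if it contains all factors of its elements.

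Each $\theta\in\Theta$ has a largest cell, of which all its cells are factors. (Use induction, and the fact that the hom-categories of $\theta$ are products of objects of $\Theta$.) The image of this cell under a functor $\theta\to Z$ is the \emph{composite} of the functor. We write $\top$ for the largest cell of a globe $\GG_n$, and $\BB^kM$ for the $k$-fold delooping of a commutative monoid $M$.

A map of computads, or \emph{rigid} map, is a functor sending generators to generators. We use the following facts about $FP$; for the first two see \cite{makkai,polygraphs}.
\begin{enumerate}
\item[(F1)] An $n$-cell $y$ has a chain $[y]_n\in\NN[P_n]$. It is additive under $\circ_k$ for $k<n$, and it vanishes exactly when $\dim y<n$. A cell of dimension $n\ge1$ is a $\circ_{n-1}$-composite of \emph{layers}, each consisting of one $n$-generator whiskered by cells of lower dimension.
\item[(F2)] The generators which are factors of $y$ form the least subcomputad containing $y$, its \emph{support}. We have $\supp(y\circ_ky')=\supp y\cup\supp y'$.
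\item[(F3)] The factor relation is antisymmetric. If $y\circ_ky'$ or $y'\circ_ky$ equals $y$, then $\dim y'\le k$.
\end{enumerate}
For (F3), compare cells by the numbers of terms in the chains $[\partial_i^-y]_i$, lexicographically from the top dimension down. Composing along $\circ_k$ with a cell of dimension $>k$ strictly increases this invariant.

The strict Gray product $\otimes$ preserves colimits in each variable, and the chain complex functor $\lambda$ is monoidal for it \cite{ara-maltsiniotis}. The product of two computads is a computad, with generators $p\otimes q$ \cite{ara-lucas}. For cells $a$ and $\sigma$ of the two factors, the \emph{pure tensor} $a\otimes\sigma$ is the image of the top generator of the corresponding product of globes.

\section{Steiner complexes and locally acyclic computads}\label{sec:steiner}

Everything in this section is strict. We first establish some properties of cells in Steiner complexes, and then use them to attach a shape to each cell of a locally acyclic computad. Lemma~\ref{lem:split} is Steiner's \cite[Proposition 5.1]{steiner}. Lemmas~\ref{lem:support} and~\ref{lem:total} have counterparts for parity complexes and molecules \cite{forest,steiner-dir,hadzihasanovic}, and our shapes are a case of the polyplexes of \cite{henry}. We give proofs in the language of chain complexes.

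\subsection{Steiner complexes}

\begin{Def}[\cite{steiner}]
A \emph{based complex} $K$ is a nonnegatively graded chain complex with a finite basis and an augmentation $\epsilon$ equal to $1$ on the basis of $K_0$. Morphisms preserve $\epsilon$ and nonnegative chains. Subcomplexes are spanned by basis elements, and $b\in K$ means that $b$ is a basis element, of degree $|b|$.

Write $dc=d^+c-d^-c$, where $d^\pm c\ge0$ have no common term. The terms of $d^+b$ and $d^-b$ are the positive and negative \emph{facets} of $b$, and $[b:b']$ is the coefficient of $b'$ in $db$. We call $b'$ a \emph{face} of $b$, written $b'\sqsubseteq b$, if it is $b$ or an iterated facet of $b$.

A cell of the strict $\omega$-category $\nu K$ is a table of chains $y^\pm_k\ge0$ with $dy_{k+1}^\pm=y_k^+-y_k^-$ and $\epsilon y_0^\pm=1$. The \emph{atom} $\atom b$ is the table with $b$ in degree $|b|$, zero above, and $\atom b_k^\pm=d^\pm\atom b_{k+1}^\pm$ below. We call $K$ \emph{unital} if $\epsilon\atom b_0^\pm=1$ for all $b$.

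For $|b|,|b'|>r$, write $b\to_rb'$ if $\atom b^+_r$ and $\atom{b'}_r^-$ have a common term. We call $K$ \emph{loop-free} if no $\to_r$ has a cycle. Let $<$ be the transitive relation generated by $b'<b<b''$, for $b'$ a negative and $b''$ a positive facet of $b$. We call $K$ \emph{strongly loop-free} if $<$ is irreflexive. A \emph{Steiner complex} is a unital loop-free based complex. It is \emph{strong} if it is strongly loop-free.
\end{Def}

For $k<|b|$, the terms of $\atom b_k^-$ are $<b$ and those of $\atom b^+_k$ are $>b$. So $b\to_rb'$ implies $b<b'$, and strong loop-freeness implies loop-freeness. The functor $\nu$ is fully faithful on Steiner complexes, and $\nu K$ is then free on the computad of atoms \cite[Theorems 5.6 and 6.1]{steiner}. The support of a cell is the least subcomplex containing its entries. The objects of $\Theta$ are strong Steiner complexes.

\begin{lem}\label{lem:split}
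Let $y$ be a cell of a loop-free based complex, and let $r\ge0$. Suppose that $y$ agrees with $\atom{b_1}+\dots+\atom{b_l}$ in degrees $>r$, where $|b_i|>r$, and that $b_i\to_rb_{i'}$ implies $i<i'$. Then $y=y^1\circ_r\dots\circ_ry^l$, where $y^i$ agrees with $\atom{b_i}$ in degrees $>r$.
\end{lem}
\begin{proof}
We need the intermediate chains $z_i=y_r^-+\sum_{h\le i}(\atom{b_h}^+_r-\atom{b_h}_r^-)$ to be nonnegative. By the hypothesis on the order, no coefficient of $z_i$ increases after it has decreased. Since $z_0=y_r^-$ and $z_l=y_r^+$ are nonnegative, so is every $z_i$.
\end{proof}

\begin{lem}\label{lem:isolate}
Let $K$ be a loop-free based complex. If $b$ occurs with coefficient at least $h\geq 1$ in an entry of a cell, then $h\cdot\epsilon\atom b_0^\pm\le1$.
\end{lem}
\begin{proof}
Put $T=h\atom b$. For $k=|b|,\dots,0$ we find a cell $y$ which agrees with $T$ above degree $k$ and has $y_k^\pm=T_k^\pm+e$ with $e\ge0$. For $k=|b|$, take a boundary of the given cell. Given such a $y$ with $k\ge1$, list the terms of $e$ and $h$ consecutive copies of $b$ compatibly with $\to_{k-1}$. Lemma~\ref{lem:split} yields a cell $y'$ agreeing with $T$ above degree $k-1$. Then $y'^+_{k-1}-y'^-_{k-1}=T^+_{k-1}-T^-_{k-1}$, and $T_{k-1}^\pm$ have no common term, so $y'$ has the required form. For $k=0$, apply $\epsilon$.
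\end{proof}

\begin{lem}\label{lem:support}
Let $y$ be a cell of a Steiner complex, with support $W$, and let $k\ge0$.
\begin{enumerate}
\item With $t$ running over the terms of $y_{k+1}^-$, every coefficient of the chain $y_k^-+\sum_td^+t=y_k^++\sum_td^-t$ is at most $1$.
\item Each $t\in W$ of degree $k+1$ is a term of some $(k+1)$-cell with the same $k$-source and $k$-target as $y$.
\item An element $q\in W$ of degree $k$ is a term of $y_k^+$ if and only if it is not a negative facet of an element of $W$. The same holds with the signs exchanged.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply Lemma~\ref{lem:split} to $\partial^-_{k+1}y$. Each coefficient in question is attained by one of the chains $z_i$. These are entries of cells, so Lemma~\ref{lem:isolate} applies.

(2) Induct on the dimension and on an expression of $y$ as a composite of atoms. If $y=\atom b$ with $b\neq t$, pass to the source or the target of $y$. Suppose that $y=y^1\circ_iy^2$, with $t\in\supp y^1$ say, and that $z$ works for $y^1$. Then $z$ works for $y$ if $i>k$, and $z\circ_i\partial^-_{k+1}y^2$ works if $i\le k$.

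(3) If $q$ is a term of $y_k^+$ and of $d^-t$, the cell provided by (2) violates (1). For the converse, induct as in (2). Let $y=\atom b$ with $b\ne q$. By induction $q$ is a term of the positive entry of the source or the target of $y$. This settles the case $k<|b|-1$. If $k=|b|-1$, then $q$ is a facet of $b$, hence a positive one. Now let $y=y^1\circ_iy^2$. If $q\in\supp y^2$, it is a term of $(y^2)_k^+\le y_k^+$. Otherwise it is a term of $(y^1)^+_k$ and $k\ne i$, so that $(y^1)_k^+\le y_k^+$.
\end{proof}

Start from $q$, and repeatedly pass to an element of $W$ of which the current one is a negative facet. By (3) we end at a term of a positive entry of $y$. With the convention $\supp\partial^\pm_{-1}y=\emptyset$, this shows:
\begin{equation}\label{eq:flag}
\text{if $\dim y\le k$ and $q\in\supp y\setminus\supp\partial^+_{k-1}y$, then $q\le t$ for some term $t$ of $y^\pm_k$.}
\end{equation}
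Dually, if $q\in \supp y\setminus\supp\partial_{k-1}^-y$, then $q\ge t$ for some such $t$.

\begin{lem}\label{lem:total}
If a strong Steiner complex is the support of a cell, then $<$ is a total order on its basis.
\end{lem}
\begin{proof}
Every face $q$ of an element $p$ is comparable with $p$. To see this, apply \eqref{eq:flag} or its dual to a boundary $\partial_k^\pm\atom p$ whose support contains $q$, with $k$ least.

Suppose that $p$ and $q$ are incomparable. Put $T=\atom p+\atom q$, and let $D$ be the set of elements which are $<p$ or $<q$. By descending induction on $k$ we find a cell $y$ which agrees with $T$ above degree $k$ and has $p,q$ in its support. For large $k$ the given cell will do.

Any such $y$ has $y_k^\pm=T_k^\pm+e$ with $e\ge0$. Indeed, by incomparability, those of $p,q$ which have degree $>k$ contribute no common term to $T_k^+$ and $T_k^-$. If one of $p,q$ has degree $k$, it is not a face of the other, so it can lie in $\supp y$ only by being a further term of $y_k^\pm$. For $k=0$ we get the contradiction $1=\epsilon y_0^\pm\ge2$.

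For $k\ge1$, list first the terms of $e$ lying in $D$, then those of $p,q$ which have degree $\ge k$, and then the other terms of $e$. Lemma~\ref{lem:split} gives a corresponding factorization $y=y'\circ_{k-1}y''\circ_{k-1}y'''$. If $p\notin\supp y''$, then by \eqref{eq:flag} and its dual $p$ is below a term of $e$ in $D$, or strictly above a term of $e$ outside $D$. Both are impossible. The same holds for $q$, so $y''$ continues the induction.
\end{proof}

\begin{lem}\label{lem:cocycle}
Let $K$ be a Steiner complex and let $q\in K$ have degree $j$. There is a homomorphism $\alpha:K_j\to\ZZ$, nonnegative on the basis, such that $\alpha d=0$ and $\alpha(y_j^\pm)=1$ for every cell $y$ whose support contains $q$. In particular $\alpha(q)=1$.
\end{lem}
\begin{proof}
For $j=0$ take $\alpha=\epsilon$. For $j\ge1$, let $h:K_0\to\ZZ$ be $1$ on the vertices reachable from $\atom q_0^+$ by a directed path, and $0$ on the others. It defines a functor $\nu K\to[1]$. By loop-freeness this functor sends $\atom q$ to the nonidentity arrow.

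The basis elements sent to identities span a subcomplex $K'$. Shift $K/K'$ down by one degree and augment it by $hd$. Its atoms are the images of the atoms of $K$ outside $K'$, so it is a Steiner complex. A cell of $K$ whose support contains $q$ maps to a cell of this quotient whose support contains $q$. We conclude by induction on $j$.
\end{proof}

\begin{lem}\label{lem:tensor}
If $U$ is a strong Steiner complex and $S$ is a Steiner complex, then $U\otimes S$ is a Steiner complex.
\end{lem}
\begin{proof}
The differential is $d(q\otimes s)=dq\otimes s+(-1)^{|q|}q\otimes ds$. By \cite[Example 3.10]{steiner} the atoms are
\[\atom{q\otimes s}_r^\pm=\sum_{i+k=r}\atom q_i^\pm\otimes\atom s_k^{\pm(-1)^i},\]
so the basis is unital. If $q\otimes s\to_rq'\otimes s'$, then $q\le q'$. If moreover $q=q'$, the common term has $i=|q|$. Then $s\to_{r-|q|}s'$ or $s'\to_{r-|q|}s$, according to the parity of $|q|$. So there are no cycles.
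\end{proof}

\begin{lem}\label{lem:cuts}
Let $y$ be a cell of a Steiner complex, and let $W_{>k}$ be the set of elements of $\supp y$ of degree $>k$. Let $\Cut_k(y)$ be the lattice of subsets $D\subseteq W_{>k}$ such that, for $b,b'\in W_{>k}$:
\begin{enumerate}
\item[(a)] if $b\sqsubseteq b'$, then $D$ contains both or neither;
\item[(b)] if $b\to_kb'$ and $b'\in D$, then $b\in D$.
\end{enumerate}
Factorizations $y=y'\circ_ky''$ correspond bijectively to elements $D\in\Cut_k(y)$. The supports of $y'$ and $y''$ meet $W_{>k}$ in $D$ and in its complement respectively. If $y$ is not an atom, then $\Cut_k(y)\setminus\{\emptyset,W_{>k}\}$ is contractible for some $k$.
\end{lem}
\begin{proof}
Given a factorization, let $t'\in\supp y'$ and $t''\in\supp y''$ have degree $k+1$. By Lemma~\ref{lem:support}(2) they are terms of $(k+1)$-cells $z'$ and $z''$ for which $z'\circ_kz''$ is defined. Part (1) of that lemma gives $t'\ne t''$. It also excludes $t''\to_kt'$, because every term of $d^-t'$ already occurs in $y_k^-+\sum_{t\in z'}d^+t$. Passing to faces of degree $k+1$, we see that the two supports partition $W_{>k}$, and that (a) and (b) hold.

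Above degree $k$, the table $y'$ is the restriction of $y$ to $D$. So $D$ determines the factorization. Conversely, let $D\in\Cut_k(y)$. By (a), restriction to $D$ commutes with $d$ on chains of degree $>k+1$. By (b) and Lemma~\ref{lem:split}, the chain $y_k^-+d(y^\pm_{k+1}|_D)$ is nonnegative. So $D$ defines a factorization.

Now let $k\ge-1$ be least such that $y$ agrees above degree $k$ with a sum of atoms of degree $>k$. If $y$ is not an atom, then $k\ge0$. Two of these atoms satisfy $b\to_kb'$; otherwise $y_k^\pm=\sum\atom b_k^\pm+e$ with $e\geq0$, and $k$ would not be least. Lemma~\ref{lem:split} gives a cut containing $b$ but not $b'$, and its complement is not a cut. Hence the union $M$ of the minimal nonempty cuts is not all of $W_{>k}$. The inclusions $D\supseteq D\cap M\subseteq M$ then contract the poset of nonempty proper cuts.
\end{proof}

The last step is the lattice argument of \cite{campion}, credited there to Arone.

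\subsection{Shapes}
A \emph{shape} is a strong Steiner complex $U$ together with a cell whose support is $U$. A rigid map between strong Steiner complexes preserves $<$. By Lemma~\ref{lem:total}, it therefore maps the support of a cell isomorphically onto the support of its image, and isomorphisms of shapes are unique.

\begin{Def}
A computad is \emph{locally acyclic} if each of its generators is in the image of a rigid map from a strong Steiner complex.
\end{Def}

\begin{prop}\label{prop:shape}
Let $P$ be locally acyclic and let $\mu:\theta\to FP$. The category of factorizations $\theta\to\nu U\to FP$, with $U$ a strong Steiner complex and $U\to P$ rigid, and with rigid maps as morphisms, has an initial object $U_\mu$. In any such factorization, $U_\mu$ is the support of the composite.
\end{prop}
\begin{proof}
Let $X(\theta)$ be the set of isomorphism classes of pairs $(\theta\to\nu U,\ U\to P)$ in which $U$ is the support of the composite. Passing to supports makes $X$ a presheaf on $\Theta$. By the remarks above, it suffices to show that $X\to FP$ is an isomorphism.

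First, $X$ is a strict $\omega$-category. Let $\theta=\theta'\cup_{\GG_k}\theta''$ be a union of subcomplexes, and take elements $U'\in X(\theta')$ and $U''\in X(\theta'')$ with the same restriction $Y$ to $\GG_k$. The total orders of $U'$ and $U''$ both restrict to that of $Y$. So $U'\cup_YU''$ is strongly loop-free, and it defines an element of $X(\theta)$. It maps onto any other element with these restrictions, and does so isomorphically because it is a shape.

Suppose that $X\to FP$ is bijective on $(n-1)$-cells. Each $n$-generator $u$ lifts to an atom $(Q,\atom b)$, and we claim that this atom is unique. Let $U,V\subseteq Q$ be the supports of its source and target. By \eqref{eq:flag}, the elements of $U$ outside $\supp\partial^+_{n-2}\atom b$ are $<b$, and those of $V$ outside $\supp\partial^-_{n-2}\atom b$ are $>b$. So $U\cap V$ is the union of these two supports. Hence $Q=U\cup V\cup\{b\}$ is determined by the shapes $U$ and $V$, which are determined by $u$.

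By freeness, these lifts define a section of $X\to FP$ on $n$-cells. The section is surjective, since every cell of $X$ is a composite of atoms.
\end{proof}

We call $U_\mu$ the \emph{shape} of $\mu$, and write $\bar q\in P$ for the image of $q\in U_\mu$. The shape of a generator $p$ is denoted $Q_p$. The \emph{face category} $\Face(P)$ has the generators as objects and the rigid maps $Q_{p'}\to Q_p$ over $P$ as morphisms. The morphisms into $p$ correspond to the basis elements of $Q_p$. For a strong Steiner complex, the face category is the basis ordered by $\sqsubseteq$.

\section{Background on weak $\omega$-categories}\label{sec:weak}

In this section we recall the pasting theorem for Steiner complexes and the weak Gray product. We then show that equivalences can be restricted to closed sets of cells, which is needed in Section~\ref{sec:nec}.

The $\infty$-category $\Catf$ consists of the presheaves of spaces on $\Theta$ which are local for the spine inclusions \cite{rezk,ayala-francis}. Its set-valued objects form the category $\sCat$ of strict $\omega$-categories. The subcategory $\Cat$ of \emph{complete} objects, or $(\infty,\infty)$-categories, is obtained by also inverting the maps $\Sigma^kE\to\GG_k$. Here $E$ is the free isomorphism and $\Sigma$ is suspension. A strict $\omega$-category is complete exactly when it is gaunt. We call the maps inverted by these two localizations \emph{Segal equivalences} and \emph{Rezk equivalences}. A square in $\sCat$ is a \emph{homotopy pushout} if it is a pushout in $\Catf$. A computad is \emph{pastable} if its attaching squares are homotopy pushouts.

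\subsection{Pasting without coefficients}
The next theorem is the loop-free case of \cite[Theorem B]{campion}, and the only case which we use. We include a short proof to keep the paper self-contained.

\begin{thm}[Campion]\label{thm:pasting}
Let $K$ be a Steiner complex, and let $K'$ be a subcomplex omitting a single basis element $b$, of degree $n$. Then $\nu K'\cup_{\partial\GG_n}\GG_n\to\nu K$ is a Segal equivalence.
\end{thm}
\begin{proof}
Let $N\ge\dim K$. We may work with $\Theta_N$, as the inclusion of flagged $(\infty,N)$-categories preserves colimits. Restriction along the standard functor $\Delta^N\to\Theta_N$ embeds these fully faithfully in the $N$-simplicial spaces which are Segal in each variable \cite{haugseng}. So we may argue with the $N$-simplicial nerve $X$ of $\nu K$.

An element of $X_{a_0,\dots,a_{N-1}}$ is a \emph{grid}: a cell $y$, factored into $a_0$ pieces along $\circ_0$, each of which is factored into $a_1$ pieces along $\circ_1$, and so on. By Lemma~\ref{lem:cuts}, the supports of the pieces present before stage $k$ partition $W_{>k}$. A $k$-cut of $y$ restricts to a $k$-cut of each piece. Conversely, $k$-cuts of the pieces combine, by interchange, to a $k$-cut of $y$. Thus grids with composite $y$ correspond to tuples of chains $\emptyset=D_0\subseteq\dots\subseteq D_{a_k}=W_{>k}$ in $\Cut_k(y)$, one for each $k$.

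This gives a map to $X$ from the external product of the nerves of the $\Cut_k(y)$. To define it, extend each chain by $\emptyset$ and $W_{>k}$, form the grid, and discard the outer pieces. Let $\partial\Cut_k(y)$ consist of the chains which omit $\emptyset$ or $W_{>k}$. If some chain of a tuple lies in $\partial\Cut_k(y)$, the composite of the resulting grid is a proper factor of $y$.

For a closed set $I$, let $X_I$ consist of the grids with composite in $I$. Suppose that $I$ contains the proper factors of $y$ but not $y$. By the above, $X_I\to X_{I\cup\{y\}}$ is a cobase change of the external pushout product of the maps $\partial\Cut_k(y)\to\Cut_k(y)$.

Start with $I$ the set of cells of $\nu K'$, and adjoin $\atom b$. By condition (a) this cell has only trivial cuts, like the top cell of a globe. So this step attaches $\GG_n$ along $\partial\GG_n$. Then adjoin the remaining cells in order of the size of their supports. None of them is an atom, so for each of them some $\Cut_k(y)$ is a join $\Delta^0\ast M\ast\Delta^0$ with $M$ contractible. It suffices to see that
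\[(\Delta^0\ast M)\cup_M(M\ast\Delta^0)\to\Delta^0\ast M\ast\Delta^0\]
is inner anodyne. For $M=\Delta^0$ it is the horn $\Lambda^2_1\to\Delta^2$. The relative form of this construction takes any horn $\Lambda^l_i\to\Delta^l$ to the inner horn $\Lambda^{l+2}_{i+1}\to\Delta^{l+2}$. Since the inclusion of a vertex into $M$ is anodyne, the claim follows.
\end{proof}

By cancellation of pushouts we obtain:

\begin{cor}\label{cor:cancel}
Let $f:K\to M$ be a map of Steiner complexes which takes a subcomplex $K'$ into a subcomplex $M'$. If $f$ takes the atoms outside $K'$ bijectively to the atoms outside $M'$, preserving degrees, then $\nu M$ is the homotopy pushout of $\nu M'\leftarrow\nu K'\to\nu K$.
\end{cor}

\subsection{The Gray product}
By Corollary~\ref{cor:cancel}, the strict Gray product $\Theta\times\Theta\to\Catf$ takes the spine decompositions in either variable to colimits. It therefore extends uniquely to a functor $\boxtimes:\Catf\times\Catf\to\Catf$ preserving colimits in each variable. This is the weak Gray product of \cite{campion-gray}. The left adjoint $\Catf\to\sCat$ takes $\boxtimes$ to $\otimes$, since both preserve colimits in each variable.

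\begin{lem}\label{lem:gray}
If $U$ is a strong Steiner complex and $S$ is a Steiner complex, then $\nu U\boxtimes\nu S\to\nu(U\otimes S)$ is an equivalence.
\end{lem}
\begin{proof}
This holds by definition for $U,S\in\Theta$. By Theorem~\ref{thm:pasting}, the left side turns the attachment of a basis element to $U$ or to $S$ into a pushout. By Lemma~\ref{lem:tensor} and Corollary~\ref{cor:cancel}, so does the right side. Induct on the dimension and size of $U$, with $S\in\Theta$, and then on those of $S$.
\end{proof}

\subsection{Restriction to closed sets}
Let $I$ be a closed set of cells in a strict $\omega$-category $Z$. Let $Z_I\subseteq Z$ be the subpresheaf of functors $\theta\to Z$ with composite in $I$. For a presheaf $X$ over $Z$, put $X_I=X\times_ZZ_I$.

\begin{lem}\label{lem:local}
The functor $X\mapsto X_I$ preserves colimits and Segal equivalences. If $Z$ is gaunt, it also preserves Rezk equivalences.
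\end{lem}
\begin{proof}
Colimits of presheaves are universal. Since $Z$ is local, it remains to consider the generating equivalences over $Z$.

For $\theta\to Z$, the presheaf $\theta_I$ is the union of the $\nu(\supp y)$, where $y$ runs over the cells of $\theta$ lying over $I$. Indeed, $\supp y$ is an object of $\Theta$ with largest cell $y$. For any subcomplex $G\subseteq\theta$, the intersection of $\nu G$ with the spine is the union of the globes of $G$. Its inclusion into $\nu G$ is a Segal equivalence by Theorem~\ref{thm:pasting}. Subobjects of the form $\nu G$ are closed under intersection. So the same holds for finite unions of them, by induction on their number.

For $\Sigma^kE\to\GG_k\to Z$, either the top cell lies over $I$ and the map is unchanged, or both sides restrict to $(\partial\GG_k)_I$.
\end{proof}

\begin{cor}\label{cor:local}
Let $J\subseteq I$ be closed, and let $\nu K\to Z$ be a functor with $K$ a Steiner complex. If every atom lying over $I$ lies over $J$, then $(\nu K)_J\to(\nu K)_I$ is a Segal equivalence.
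\end{cor}
\begin{proof}
Build $K$ one basis element at a time, using Theorem~\ref{thm:pasting} and Lemma~\ref{lem:local}. An atom over $J$ attaches the same globe to both sides. An atom not over $I$ changes neither side.
\end{proof}

\section{Spaces of cells}\label{sec:cells}

In this section we construct the complex $L(\mu)$, prove that it is a Steiner complex, and deduce Theorem~A and the positive part of Theorem~B.

\subsection{The dual complex}

\begin{Def}\label{def:dual}
Let $U$ be a strong Steiner complex and let $\mu:\theta\to\nu U$. For a generator $x$ of $\theta$, with source $x^-$ and target $x^+$, put $U_x=\supp\mu(x)$. The complex $L(\mu)$ has a basis element $(q,x)$ of degree $|x|-|q|$ for each $q\in U_x$. Its differential is given by
\begin{equation}\label{eq:dual}
(-1)^{|q|}d(q,x)=(q,x^+)-(q,x^-)-\sum_r[r:q]\,(r,x).
\end{equation}
Pairs which are not basis elements are read as zero.
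\end{Def}

Formula \eqref{eq:dual} squares to zero on the span of all pairs, and the pairs with $q\notin U_x$ span a subcomplex. So $d^2=0$. When $|q|=|x|$, the number $\epsilon(q,x)$ is the coefficient of $q$ in $\mu(x)$, by Lemma~\ref{lem:support}(1). So $\epsilon d=0$, because $\mu$ is a chain map.

\begin{lem}\label{lem:rep}
Let $S$ be a Steiner complex. The formula $x\mapsto\sum_qq\otimes\phi(q,x)$ gives a bijection between morphisms $\phi:L(\mu)\to S$ and lifts of $\mu$ along the projection $U\otimes S\to U$.
\end{lem}
\begin{proof}
Write a lift as $x\mapsto\sum_q q\otimes c_{q,x}$ with $c_{q,x}\ge0$. If $c_{q,x}\ne0$, some atom $\atom{q\otimes s}$ is a factor of the image of $x$. Its projection $\atom q$ is then a factor of $\mu(x)$, so $q\in U_x$. The lift is a chain map exactly when the $c_{q,x}$ satisfy \eqref{eq:dual}. It lies over $\mu$ exactly when $\epsilon c_{q,x}=1$ for the basis elements $(q,x)$ of degree $0$.
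\end{proof}

A map $f:\theta'\to\theta$ induces $L(\mu f)\to L(\mu)$, which sends $(q,x')$ to the sum of the $(q,x)$ over the terms $x$ of the chain $f(x')$. The bijection is natural for these maps.

\begin{prop}\label{prop:dual}
$L(\mu)$ is a Steiner complex.
\end{prop}
\begin{proof}
For a based complex $K$, let $K^\op$ have differential $(-1)^kd$ in degree $k$. This operation preserves or reverses each $\to_r$, and it preserves $\Theta$. In $L(\mu)^\op$, the differential of $(q,x)$ is $(-1)^{|x|}$ times the right side of \eqref{eq:dual}. Order the pairs first by $x$, using the order of $\theta^\op$. For fixed $x$, order them by $q$, using the order of $U$ if $|x|$ is even and its reverse if $|x|$ is odd. This shows that $L(\mu)^\op$ is strongly loop-free. Hence $L(\mu)$ is loop-free.

Let $(q,x)$ have positive degree. By Lemma~\ref{lem:support}(3), either $q\in U_{x^+}$ or $q$ is a negative facet of some $r\in U_x$. The same holds with the signs exchanged. So $(q,x)$ has both positive and negative facets. It follows that $d^\pm c\ne0$ for every nonzero chain $c\ge0$ of degree $k\geq1$: consider terms of $c$ which are last or first for $\to_{k-1}$. Therefore $\epsilon\atom{(q,x)}_0^\pm\ge1$.

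For the opposite inequality, let $j=|q|$ and take $\alpha$ as in Lemma~\ref{lem:cocycle}. For $0\le k\le|x|-j$, put
\[a_k^\pm=\sum_{|r|=j}\alpha(r)\,(r,\partial^\pm_{j+k}x).\]
Since $\alpha d=0$, we have $(-1)^jda_{k+1}^\pm=a_k^+-a_k^-$. Also $\epsilon a_0^\pm=\alpha(\mu(x)_j^\pm)=1$. After exchanging the signs if $j$ is odd, this table is a cell, and $(q,x)$ is a term of its top entry. Lemma~\ref{lem:isolate} gives $\epsilon\atom{(q,x)}^\pm_0\le1$.
\end{proof}

\subsection{Coefficient systems}

\begin{Def}\label{def:coeff}
Let $P$ be locally acyclic. A \emph{coefficient system} on $P$ is a functor $\bC:\Face(P)^\op\to\Catf$, $p\mapsto C_p$. We put
\[P\boxtimes\bC=\int^{p\in\Face(P)}\nu Q_p\boxtimes C_p .\]
It has a projection to $FP$. If every $C_p$ is strict, $P\otimes\bC$ denotes the corresponding coend in $\sCat$. We use the same letter for the restriction of $\bC$ along a rigid map.
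\end{Def}

Filter each $Q_p$ by its skeleta. By Theorem~\ref{thm:pasting}, the $n$th step attaches one globe for each morphism $p'\to p$ with $p'\in P_n$, naturally in $p$. Taking coends shows that $P\boxtimes\bC$ is the colimit of the $P_{\le n}\boxtimes\bC$, and that the square \eqref{eq:square} with $\boxtimes$ in place of $\otimes$ is a pushout in $\Catf$. For strict $\bC$, its reflection into $\sCat$ is \eqref{eq:square} itself.

Let $U$ be a strong Steiner complex. A \emph{test system} on $U$ is a Steiner complex $S$ with a function $\kappa$ from the basis of $S$ to that of $U$, such that $s'\sqsubseteq s$ implies $\kappa(s)\sqsubseteq\kappa(s')$. It defines a coefficient system $\bS=(\nu S_q)_q$, where $S_q$ is spanned by the $s$ with $q\sqsubseteq\kappa(s)$. A map between two such systems is a morphism $S\to S'$ taking each $S_q$ into $S'_q$. By Proposition~\ref{prop:dual}, the complex $L(\mu)$ with $\kappa(q,x)=q$ is a test system, which we call $\bL(\mu)$. For $\mu:\theta\to FP$, we form $L(\mu)$ and $\bL(\mu)$ using the shape $U_\mu$.

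\begin{thm}\label{thm:cells}
Let $\bC$ be a coefficient system on a locally acyclic computad $P$, and let $\mu:\theta\to FP$. The fiber of $(P\boxtimes\bC)(\theta)\to FP(\theta)$ over $\mu$ is naturally equivalent to the space $\Map(\bL(\mu),\bC)$ of maps of coefficient systems on $U_\mu$. For a constant coefficient $C$, this space is $\Map(\nu L(\mu),C)$.
\end{thm}
\begin{proof}
\emph{Step 1: $P=U$ is a strong Steiner complex and $\bC=\bS$ is a test system.}
By Theorem~\ref{thm:pasting}, $\bS$ is built by attaching $(\partial\GG_{|s|}\to\GG_{|s|})\times\Hom(-,\kappa(s))$ for each $s\in S$. In particular its colimit over $\Face(U)^\op$ is $\nu S$, which proves the last sentence of the theorem.

The corresponding step for $U\boxtimes\bS$ attaches $\nu Q_{\kappa(s)}\boxtimes(\partial\GG_{|s|}\to\GG_{|s|})$. By Lemma~\ref{lem:gray} and Corollary~\ref{cor:cancel}, $U\boxtimes\bS$ is therefore $\nu$ of the subcomplex of $U\otimes S$ spanned by the $q\otimes s$ with $s\in S_q$. By Lemma~\ref{lem:rep}, the fiber over $\mu$ is $\Hom(\bL(\mu),\bS)$, naturally in $\mu$ and $\bS$.

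\emph{Step 2: $P=U$ and $\bC$ is arbitrary.}
The test systems include the representable presheaves on $\Theta\times\Face(U)$, so they form a dense full subcategory of the coefficient systems. Let $Y$ be the colimit in $\Psh(\Theta)$ of the $U\boxtimes\bS$, over all maps $\bS\to\bC$ from test systems. By density, $Y\to U\boxtimes\bC$ is a Segal equivalence. Since $\bL(\mu)$ is itself a test system, the fiber of $Y(\theta)$ over $\mu$ is
\[\colim_{\bS\to\bC}\Hom(\bL(\mu),\bS)\simeq\Map(\bL(\mu),\bC).\]
Let $\theta=\theta'\cup_{\GG_k}\theta''$ be a union of subcomplexes. Then $L(\mu)$ is the union of $L(\mu|_{\theta'})$ and $L(\mu|_{\theta''})$, with intersection $L(\mu|_{\GG_k})$. By Corollary~\ref{cor:cancel} this gives a pushout of coefficient systems. Hence $Y$ satisfies the Segal condition, and $Y=U\boxtimes\bC$.

The mapping space depends only on the restriction of $\bC$ to $U_\mu$, and the universal lift $x\mapsto\sum q\otimes(q,x)$ lies over $U_\mu$. So $U_\mu\boxtimes\bC\to U\boxtimes\bC$ is an equivalence on the fibers over $\mu$. Consequently, every rigid map $U\to U'$ induces equivalences on fibers.

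\emph{Step 3: the general case.}
Now let $Y$ be the colimit in $\Psh(\Theta)$ of the $U\boxtimes\bC$, over all rigid maps $U\to P$ from strong Steiner complexes. By Proposition~\ref{prop:shape}, the category of lifts of a generator of $P$ is contractible. Comparing skeletal pushouts, we see that $Y\to P\boxtimes\bC$ is a Segal equivalence.

The fiber of $Y(\theta)$ over $\mu$ is a colimit indexed by the factorizations of $\mu$. This category has an initial object, and all the transition maps are equivalences by Step 2. So the fiber is $\Map(\bL(\mu),\bC)$, and $U\boxtimes\bC=Y\times_{FP}\nu U$ for every $U$. As each $\mu$ lifts to some $U$, the presheaf $Y$ satisfies the Segal condition. Hence $Y=P\boxtimes\bC$.
\end{proof}

\begin{cor}\label{cor:suff}
If $P$ is locally acyclic and $\bC$ is a system of strict $\omega$-categories, then $P\boxtimes\bC=P\otimes\bC$, and the squares \eqref{eq:square} are homotopy pushouts. In particular $P$ is pastable, and $FP\boxtimes C=FP\otimes C$ for every strict $C$.
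\end{cor}
\begin{proof}
The spaces $\Map(\bL(\mu),\bC)$ are sets. So $P\boxtimes\bC$ is strict, and equals its reflection $P\otimes\bC$. The same applies to the skeleta of $P$, to $\GG_n$ and to $\partial\GG_n$. Thus \eqref{eq:square} coincides with its weak counterpart.
\end{proof}

\section{The obstruction}\label{sec:nec}

This section proves the remaining implication of Theorem~B, in the following form.

\begin{thm}\label{thm:nec}
Let $P$ be a computad which is not locally acyclic, and let $n$ be least such that $P_{\le n}$ is not. There is a gaunt $(n+1)$-category $C$ for which the square \eqref{eq:square}, with constant coefficient $C$, is not a pushout in $\Cat$.
\end{thm}

Graphs are locally acyclic, so $n\ge2$. Put $A=FP_{\le n}$ and $B=FP_{\le n-1}$. Fix an $n$-generator $u:s\to t$ which is not in the image of a rigid map from a strong Steiner complex. Let $U$ and $V$ be the shapes of $s$ and $t$. For $k\le n-2$ let $Y_k^\pm$ be the shape of $\partial_k^\pm u$; it embeds in both $U$ and $V$.

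For strict $C$, Theorem~\ref{thm:cells} says that a $k$-cell $y$ of $B\otimes C$ over $\mu:\GG_k\to B$ is classified by a functor $\nu L(\mu)\to C$. We write $y(q,x)$ for its value on the atom $(q,x)$. Thus $[y]_k=\sum_q\bar q\otimes[y(q,\top)]_{k-|q|}$.

\subsection{A bad face}
Call a basis element \emph{maximal} if it is not a facet of another. Let $U^-$ be the set of $q\in U$ with $q\le r$ for some maximal $r\in U$. Let $V^+$ be the set of $q\in V$ with $q\ge r$ for some maximal $r\in V$.

\begin{lem}\label{lem:bad}
Some element $p$ of $Y_{n-2}^-$ or $Y_{n-2}^+$ maps both into $U^-$ and into $V^+$.
\end{lem}
\begin{proof}
Regard $s$ as a cell of $\nu U$. A term of $s_k^-$ is either a negative facet of a term of $s_{k+1}^-$, or also a term of $s_k^+$. In the second case it is maximal, by Lemma~\ref{lem:support}(3). So all terms of all $s_k^-$ lie in $U^-$. By \eqref{eq:flag},
\[\supp\partial_k^-s\setminus\supp\partial^+_{k-1}s\subseteq U^-\qquad(0\le k\le n-1),\]
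and dually for $V^+$.

Let $H^\pm$ be the disjoint union of the sets $Y_k^\pm\setminus(Y_{k-1}^-\cup Y_{k-1}^+)$ for $k\le n-2$. Each of $H^-$ and $H^+$ injects into $U$ and into $V$, and together they cover the images of $Y_{n-2}^\pm$. By the display, $U^-$ contains the image of $H^-$ and everything outside the image of $H^+$. Dually, $V^+$ contains the image of $H^+$ and everything outside the image of $H^-$.

Suppose that there is no $p$. Then $H^+$ maps onto $U\setminus U^-$, and $H^-$ maps onto $V\setminus V^+$. In particular $H^-\sqcup H^+$ injects into both $U$ and $V$, and we may glue $U$ to $V$ along this common subcomplex. Adjoin an element $b$ of degree $n$ with $db=t^+_{n-1}-s^-_{n-1}$, and call the result $Q$. For $k\le n-2$ the terms of $s_k^\pm$ lie in $H^\pm$, so $s_k^-$ and $s_k^+$ have no common term. Hence $\atom b$ has source $s$ and target $t$, and $Q$ is unital.

Order the basis of $Q$ by listing $U^-$ in the order of $U$, then $b$, then $V^+$ in the order of $V$. The orders of $U$ and $V$ agree on $H^+\subseteq Y^+_{n-2}$ and on $H^-\subseteq Y^-_{n-2}$, by Lemma~\ref{lem:total}. Since $U^-$ is an initial segment of $U$ and $V^+$ is a final segment of $V$, our order extends both. The negative facets of $b$ lie in $U^-$ and its positive facets lie in $V^+$. So $Q$ is a strong Steiner complex, with a rigid map to $P$ sending $b$ to $u$. This contradicts the choice of $u$.
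\end{proof}

Fix such a $p$, and put $j=|p|\le n-2$. We also write $p$ for its images in $U$ and $V$.

\subsection{Generic whiskers}
We construct free $\omega$-categories $S_0\subseteq\dots\subseteq S_n$, and $n$-cells $w_k$ of $A\otimes S_k$ lying over $u$. Let $S_0$ be a point $c$, and let $w_0=u\otimes c$.

Given $w_{k-1}$, put $y=\partial_{k-1}^-u$. The cell $\partial^-_{k-1}w_{k-1}$ is classified by a functor $\nu L(y)\to S_{k-1}$. Let $1_y:\GG_k\to B$ be the identity of $y$. The complex $L(1_y)$ contains two copies of $L(y)$, at the source and at the target. Glue $\nu L(1_y)$ to $S_{k-1}$ along the target copy. This freely adjoins generators $(q,\top)$ and $(q,\top^-)$; we call the latter \emph{outer}. It also provides a $k$-cell $a_k^-$ over $1_y$, with target $\partial^-_{k-1}w_{k-1}$. Dually, adjoin a $k$-cell $a_k^+$ with source $\partial^+_{k-1}w_{k-1}$, and with outer generators $(q,\top^+)$. Call the result $S_k$, and put
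\[w_k=a_k^-\circ_{k-1}w_{k-1}\circ_{k-1}a_k^+ .\]
By induction, the functors classifying $\partial^\pm_{k-1}w_k$ take generators to outer generators. So the outer generators form a subcomputad, which does not contain $c$.

Write $S=S_n$, $w=w_n$, $e=w_{n-1}$ and $a^\pm=a_n^\pm$. For $q\in U$, put $m_q^-=a^-(q,\top)$ and $o_q=a^-(q,\top^-)$. For $q\in V$, put $m_q^+=a^+(q,\top)$. These are distinct generators of $S$, and
\[[w]_n=\sum_{q\in U}\bar q\otimes m_q^-+u\otimes c+\sum_{q\in V}\bar q\otimes m_q^+ .\]

\begin{lem}\label{lem:centre}
Let $e'$ be an $n$-cell of $A\otimes S$ over $u$ with $[e']_n=u\otimes c$, and let $y$ be its source or its target. Then $c$ is a factor of $y(q,\top)$ for every $q$.
\end{lem}
\begin{proof}
By (F1), the source is obtained from $s\otimes c$ by successive compositions $\circ_i$, with $i\le n-2$, with $(n-1)$-cells of $B\otimes S$. By (F3), every intermediate composite lies over $s$. The claim holds for $s\otimes c$. Each step is a diagram $\GG_{n-1}\cup_{\GG_i}\GG_{n-1}\to B\otimes S$ whose projection has shape $U$. The generator $x$ carrying the previous composite has $U_x=U$. In the dual complex of the diagram, $(q,x)$ is a term of the image of $(q,\top)$. So the old value at $(q,\top)$ is a factor of the new one. The target is treated in the same way.
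\end{proof}

\begin{lem}\label{lem:force}
Suppose that $w=w'\circ_{n-1}e'\circ_{n-1}w''$ with $[e']_n=u\otimes c$. Then $\bar q\otimes m_q^-$ is a term of $[w']_n$ for all $q\in U^-$, and $\bar q\otimes m_q^+$ is a term of $[w'']_n$ for all $q\in V^+$.
\end{lem}
\begin{proof}
We prove the first statement; the second is dual. The cells $w'$ and $w''$ belong to $B\otimes S$ and lie over $1_s$ and $1_t$, so $e'$ lies over $u$. Put $y_q=w'(q,\top)$. This is an $(n-|q|)$-cell of $S$, and its chain $[y_q]$ is a sum of generators $m_r^\pm$ with $|r|=|q|$. By the \emph{input} of an $(n-|q|)$-cell we mean its source if $|q|$ is even, and its target if $|q|$ is odd. The other side is its \emph{output}.

Let $q$ be maximal. By \eqref{eq:dual}, $y_q$ has input $o_q$ and output $w'(q,\top^+)$. The support of the output contains $c$, by Lemma~\ref{lem:centre}, while that of $o_q$ does not. So $y_q$ has at least one layer. The generator in the layer next to the input has its own input supported in $\supp o_q$. It is not an $m_r^+$, since the input of $m_r^+$ has $c$ as a factor, by Lemma~\ref{lem:centre} applied to $e$. The input of $m_r^-$ contains $o_r$, which has the same dimension as $o_q$. So the generator is $m_q^-$.

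For arbitrary $q$, formula \eqref{eq:dual} shows that the chain of $w'(q,\top^+)$ is
\begin{equation}\label{eq:ineq}
o_q+\sum_r[r:q]\,[y_r]+(-1)^{|q|}d[y_q]\ \ge\ 0 .
\end{equation}
Modulo $S_{n-1}$ we have $(-1)^{|r|}dm_r^-=-o_r-\sum_{r'}[r':r]\,m_{r'}^-$, while $dm_r^+$ involves none of the generators $o_{r'}$, $m^-_{r'}$. The coefficient of $o_r$ in \eqref{eq:ineq} therefore shows that $m_r^-$ does not occur in $[y_q]$ for $r\ne q$. Let $h_q$ be the coefficient of $m_q^-$ in $[y_q]$. For $|r|=|q|+1$, the coefficient of $m_r^-$ in \eqref{eq:ineq} is $[r:q](h_r-h_q)\geq0$. Hence $q<q'$ implies $h_q\ge h_{q'}$. As $h$ is positive on maximal elements, it is positive on $U^-$.
\end{proof}

Put $m=m_p^-$ and $m'=m_p^+$.

\begin{cor}\label{cor:force}
If a pure tensor $y$ is a factor of $w$, then $\bar p\otimes m$ and $\bar p\otimes m'$ are not both terms of $[y]_n$.
\end{cor}
\begin{proof}
By interchange we may write $w=w^1\circ_{n-1}y'\circ_{n-1}w^2$ with $[y']_n=[y]_n$. Suppose that both terms occur. The chain $[y]_n$ is homogeneous, of bidegree $(j,n-j)$, so it does not contain $u\otimes c$. Thus $u\otimes c$ lies in a layer of $w^1$ or of $w^2$. Each generator occurs only once in $[w]_n$, so either case contradicts Lemma~\ref{lem:force}.
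\end{proof}

\subsection{An equation with two proofs}
Let $K=n+1$ and $N=K+j$. Define $C$ to be the quotient of $S\times\BB^K\NN^2$ by the congruence
\[(\sigma,k_1,k_2)\sim(\sigma,l_1,l_2)\quad\text{if $k_1+k_2=l_1+l_2$, and $m$ or $m'$ lies in $\supp\sigma$.}\]
It has a projection to $S$, with a section. Put $Z=A\otimes C$.

Define a functional on $\lambda A$ by counting generators. Define one on $\lambda C$ by counting generators of $S$ in degrees $\le n$, and by $k_1+k_2$ in degree $K$. Their product gives an additive function $\deg_k$ on the $k$-cells of $Z$. Every $k$-cell of $Z$ is a composite of pure tensors $a\otimes\sigma$ with $\dim a+\dim\sigma\le k$. Indeed, $Z$ is generated by pure tensors, and the claim holds for their $k$-boundaries. So $\deg_k\ge0$, with equality exactly on the cells of dimension $<k$. It follows that $Z$ is gaunt, and that its cells of dimension $\le N$ form a closed set. In the same way $C$ is gaunt.

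\begin{lem}\label{lem:absorb}
There are $N$-cells $v_z$ of $Z$, for $z\in\{(1,0),(0,1)\}$, with the following properties.
\begin{enumerate}
\item The cell $v_z$ projects to $e$ in $A\otimes S$, and has the same $(n-1)$-boundaries as $e$.
\item It is a composite of cells of dimension $\le n$ with one copy of $\bar p\otimes(c',z)$, for some object $c'$ of $S$.
\item The cells $a^-\circ_{n-1}v_z$ and $v_z\circ_{n-1}a^+$ do not depend on $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Say that $p\in Y=Y^+_{n-2}$; in the other case, reverse the order of the composites $\circ_{n-2}$ below. The cell $\partial^+_{n-2}e$ lifts to $\nu Y\otimes S$, and the lift has a factor $p\otimes c'$ for some object $c'$. Write the lift as an iterated composite containing this factor, and replace that one occurrence by $p\otimes(c',z)$. This is allowed, because both $(K-1)$-boundaries of $p\otimes(c',z)$ equal $p\otimes c'$. We obtain a cell $\xi_z$ of $\nu Y\otimes(S\times\BB^K\NN^2)$, and we use the same name for its images. Then $v_z=e\circ_{n-2}\xi_z$ satisfies (1) and (2).

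By interchange, $a^-\circ_{n-1}v_z=(a^-\circ_{n-2}\xi_z)\circ_{n-1}e$. The $N$-cell $a^-\circ_{n-2}\xi_z$ lies over the identity $\mu:\GG_N\to B$ of $s$, so it is classified by a functor $\nu L(\mu)\to S\times\BB^K\NN^2$. The first component does not depend on $z$, and sends $(p,\partial_n^+\top)$ to $m$.

The second component is determined by its values on the basis elements $(q,x)$ of degree $K$. These are read off from the chains of the cell in degrees $K+i$, which are $\atom p_i^\pm\otimes z$. So each value is $0$ or $z$, and it is $z$ only if $q\sqsubseteq p$. In that case $(p,\partial^+_n\top)\sqsubseteq(q,x)$, since $|x|>n$. The first component of the image of $(q,x)$ then has $m$ as a factor. Therefore the induced functor $\nu L(\mu)\to C$ does not depend on $z$, and neither does the cell which it classifies. The same argument, with $V$ and $m'$, applies to $v_z\circ_{n-1}a^+$.
\end{proof}

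So $a^-\circ_{n-1}v_z\circ_{n-1}a^+$ is independent of $z$ for two different reasons. It remains to tell them apart.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Suppose that the square is a pushout in $\Cat$. Let $A'$ be the pushout of $B\leftarrow P_n\times\partial\GG_n\to P_n\times\GG_n$ in $\Catf$. By Corollary~\ref{cor:suff}, $A'\boxtimes C$ is the pushout in $\Catf$ of the other three corners of the square. So the map
\[X=\colim_{\theta\to A',\ \zeta\to C}\theta\otimes\zeta\longrightarrow Z\]
is a Rezk equivalence, where the colimit is taken in $\Psh(\Theta)$. By Lemma~\ref{lem:local}, so is $X_H\to Z_H$ for every closed set $H$.

Let $I$ be the set of cells of $Z$ of dimension $\le N$ whose projection to $A\otimes S$ is a factor of $w$. Let $J'\subseteq I$ consist of those cells whose projection does not have $\bar p\otimes m$ in its $n$-chain. Define $J''$ likewise using $m'$. These sets are closed. Put $J=J'\cup J''$ and $J_0=J'\cap J''$. The atoms of $\theta\otimes\zeta$ map to pure tensors. By Corollaries~\ref{cor:force} and~\ref{cor:local}, $X_J\to X_I$ is a Segal equivalence. Hence
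\begin{equation}\label{eq:JI}
Z_J\to Z_I\quad\text{is a Rezk equivalence.}
\end{equation}

Next we define a map $\chi:Z_{J_0}\to\BB^N\NN$. Let $x\otimes\tau$ be an atom of $\theta\otimes\zeta$ of degree $N$ which lies over $J_0$. Let $a$ and $(\sigma,k_1,k_2)$ be the images of $x$ in $A$ and of $\tau$ in $C$. If $(|x|,|\tau|)=(j,K)$, put $\chi(x\otimes\tau)=\delta k_1$, where $\delta$ is the coefficient of $\bar p$ in $[a]_j$. Otherwise put $\chi(x\otimes\tau)=0$. This makes sense: if $\delta\ne0$, the definition of $J_0$ prevents $\supp\sigma$ from containing $m$ or $m'$, so $k_1$ is well defined.

Extend $\chi$ linearly. An atom $x\otimes\tau$ of degree $N+1$ over $J_0$ has an image of dimension $\le N$. So $x$ or $\tau$ maps to an identity, and $\chi(d(x\otimes\tau))=0$. Thus $y\mapsto\chi(y_N^\pm)$ defines a map $(\theta\otimes\zeta)_{J_0}\to\BB^N\NN$. These maps are compatible as $\theta$ and $\zeta$ vary, since $\delta$ and $k_1$ are additive. As $\BB^N\NN$ is gaunt, the resulting map on $X_{J_0}$ descends to $Z_{J_0}$. By Lemma~\ref{lem:absorb}, $v_z\in J_0$, and $\chi(v_z)$ is the first coordinate of $z$.

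Let $\mathcal M$ be the groupoid whose objects are the natural numbers and whose only morphisms are automorphisms, with $\operatorname{Aut}(0)=0$ and $\operatorname{Aut}(i)=\ZZ$ for $i>0$. Addition makes it a commutative monoid in groupoids. The presheaf of groupoids $T=\BB^N\mathcal M$ satisfies the Segal condition. It is complete, because the only invertible object of $\mathcal M$ is $0$, whose component is contractible.

The function $\deg_N$ defines maps $Z_{J'}\to T$ and $Z_{J''}\to T$. Since $\chi$ vanishes wherever $\deg_N$ does, $\chi$ is a self-homotopy of their common restriction to $Z_{J_0}$. Gluing along this homotopy gives a map $Z_J=Z_{J'}\cup_{Z_{J_0}}Z_{J''}\to T$. By \eqref{eq:JI}, it extends to $Z_I$.

For a presheaf $W$, let $W^\flat$ be the simplicial space of strings of $\circ_{n-1}$-composable $N$-cells, so that $W^\flat_l=W(\GG_N\cup_{\GG_{n-1}}\dots\cup_{\GG_{n-1}}\GG_N)$ with $l$ copies of $\GG_N$. Then $T^\flat$ is the bar construction on $\mathcal M$. It maps to the bar construction on $\BB\ZZ$, which is a $K(\ZZ,2)$. We obtain a class $\gamma\in H^2(Z_J^\flat;\ZZ)$ which extends to $Z_I^\flat$. By construction, $\gamma$ is, up to sign, the Mayer--Vietoris coboundary of the $1$-cocycle $\chi$ on $Z_{J_0}^\flat$.

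Write $v=v_{(1,0)}$ and $v'=v_{(0,1)}$. By Lemma~\ref{lem:absorb}(3), the $3$-chain $(a^-,v,a^+)-(a^-,v',a^+)$ of $Z_I^\flat$ has boundary
\[\big[(v,a^+)-(v',a^+)\big]-\big[(a^-,v)-(a^-,v')\big].\]
The first bracket lies in $Z^\flat_{J'}$ and the second in $Z^\flat_{J''}$, and each has boundary $v-v'$. So $\gamma$ takes the value $\pm(\chi(v)-\chi(v'))=\pm1$ on a cycle which bounds in $Z_I^\flat$. This is a contradiction.
\end{proof}

This completes the proof of Theorem~B, since (2) implies (3) by applying the completion functor.

\begin{eg}\label{eg:tetra}
Let $P$ be the third oriental with its $3$-cell $u$ reversed, so that $du=023+012-013-123$. This is a Steiner complex, hence pastable. It has the cycle
\[1<13<123<u<012<01<1 .\]
Its $2$-skeleton is strong, so a shape for $u$ would contain the supports of the source and the target of $u$, glued along their boundaries. The cycle would lift to this shape, so $P$ is not locally acyclic. With $C$ as above, $FP\boxtimes C\to FP\otimes C$ is not a Rezk equivalence. Its target is the gaunt reflection of its source. Hence the Gray product of $FP$ and $C$ in $\Cat$ is not gaunt.
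\end{eg}

\section{Pushouts along arbitrary functors}\label{sec:count}

In this section we prove Theorem~C. The model for the argument is the classical fact that a balanced presentation of the trivial group has a contractible presentation complex. We use that $\Sigma$ preserves pushouts in $\Catf$ \cite{campion}.

\begin{thm}\label{thm:count}
Let \eqref{eq:po} be a pushout in $\sCat$, where $A,B,C,D$ are finite pastable computads. It is a homotopy pushout if and only if $|A_k|+|D_k|=|B_k|+|C_k|$ for all $k$. If this holds and the four computads are locally acyclic, then the square remains a homotopy pushout after tensoring on the right with any strict $\omega$-category.
\end{thm}
\begin{proof}
The last assertion follows from Corollary~\ref{cor:suff}, since $\boxtimes$ preserves pushouts.

For necessity, let $M$ be the simplicial abelian group $K(\ZZ,1)$. The presheaf $\theta\mapsto\Hom((\lambda\theta)_k,M)$ satisfies the Segal condition. For pastable $P$, the space of maps from $FP$ into it is $\Hom((\lambda FP)_k,M)=M^{P_k}$, by induction on skeleta. If the square is a homotopy pushout, then $M^{D_k}$ is the homotopy pullback of $M^{B_k}\to M^{A_k}\leftarrow M^{C_k}$. Its homotopy sequence is
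\[0\to\ZZ^{D_k}\to\ZZ^{B_k}\oplus\ZZ^{C_k}\to\ZZ^{A_k}\to0,\]
which gives the count.

For sufficiency, note that the square of $k$-skeleta is a strict pushout, because discarding the cells above dimension $k$ has a right adjoint. We show by induction that it is a homotopy pushout. For $k=0$, the homotopy pushout is a graph with $|B_0|+|C_0|$ vertices, $|A_0|$ edges and $|D_0|$ components. By the count it is a forest. Now let $k\ge1$, and put $X=FD_{\le k-1}$.

\emph{Step 1: a presentation.}
For a set $G$ of formal $k$-cells with boundaries in $X$, let $X\langle G\rangle$ and $X[G]$ be the results of attaching them in $\Catf$ and in $\sCat$. Both have the same $(k-1)$-cells as $X$, and $X[G]$ is obtained from $X\langle G\rangle$ by taking components of the space of $k$-cells.

Let $G=B_k\sqcup C_k$. Each element of $R=A_k$ has two images in $X[G]$, and imposing these relations gives $FD_{\le k}$. By induction and pastability, the homotopy pushout $W$ of the $k$-skeleta is obtained from $X\langle G\rangle$ by attaching a path for each relation, that is, by a cobase change of $\partial\GG_{k+1}\to\GG_k$. Up to equivalence, this depends only on the classes of the two endpoints in $X[G]$. Since $D$ is pastable, we must show that $W\simeq X\langle D_k\rangle$.

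Each generator and each relation lies over a cell of $FD$. List these finitely many cells, together with $D_k$, in such a way that factors come first; this is possible by (F3). For $\mu$ in the list, let $G_\mu$ and $R_\mu$ be the generators and relations over $\mu$. Let $D^\mu$ be the set of elements of $D_k$ preceding $\mu$. A cell of $X[G]$ over $\mu$ involves only generators over factors of $\mu$. Replacing those over proper factors by their images in $FD$ gives a surjection $\rho$ from the set of such cells to
\[\Phi=\{\text{cells of $X[D^\mu\sqcup G_\mu]$ lying over $\mu$}\}.\]

\emph{Step 2: the set $\Phi$.}
Let $l=\dim\mu$. If $l=k$, then by (F3) a cell of $\Phi$ in which some $g\in G_\mu$ occurs is equal to $g$. So $\Phi=G_\mu$ if $\mu\in D_k$, and $\Phi=G_\mu\sqcup\{\mu\}$ otherwise.

If $l<k$, the elements of $G_\mu$ are endomorphisms of $\mu$. No element of $D^\mu$ occurs in a cell of $\Phi$, and by (F3) all whiskers in its layers are trivial. So $\Phi$ is the monoid generated by $G_\mu$ under $\circ_{k-1}$. If $l<k-1$, it is the free commutative monoid on $G_\mu$, by the Eckmann--Hilton argument and (F1).

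If $l=k-1$, it is the free monoid. To see this, extend $X$ to a strict $k$-category as follows. Join each parallel pair of $(k-1)$-cells by an absorbing $k$-cell $0$. Add an identity on each proper factor of $\mu$, and the free monoid on $G_\mu$ as endomorphisms of $\mu$. Any identity or composite whose source is not a factor of $\mu$ is declared to be $0$. The axioms hold, since by (F3) a word can be composed along $\circ_i$, for $i<k-1$, with nonzero result only with a unit. The evident functor from $X[G_\mu]$ separates distinct words.

\emph{Step 3: the count.}
Any two cells of $X[G]$ over $\mu$ are connected by a sequence of applications of relations in context, and these relations lie over factors of $\mu$. A relation over a proper factor does not change the image under $\rho$. For a relation in $R_\mu$, (F3) shows that the context becomes trivial under $\rho$ if $l=k$, and becomes multiplication by elements of $\Phi$ if $l<k$. So the quotient of the set or monoid $\Phi$ by $R_\mu$ is a point.

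If $l=k$, this says that the graph $\Gamma$ with vertices $\Phi$ and edges $R_\mu$ is connected. If $l<k$, it implies that $R_\mu$ spans $\ZZ^{G_\mu}$. Thus $|R_\mu|\ge|G_\mu|-1$ for $\mu\in D_k$, and $|R_\mu|\ge|G_\mu|$ otherwise. Summing over $\mu$ gives $|A_k|\ge|B_k|+|C_k|-|D_k|$. By hypothesis this is an equality, so equality holds for every $\mu$.

\emph{Step 4: cancellation.}
Assume inductively that the generators and relations preceding $\mu$ present $X\langle D^\mu\rangle$, and attach $G_\mu$ and $R_\mu$.

If $l=k$, then $\Gamma$ is a tree. Regarding it as a space, we are gluing in $\Sigma^k\Gamma\simeq\GG_k$. If $\mu\in D_k$, it is glued along $\partial\GG_k$, and this adjoins the generator $\mu$. Otherwise it is glued along the vertex $\mu$ of $\Gamma$, and nothing changes.

If $l<k$, put $r=k-l$. Let $Y$ be obtained from a point by attaching the $r$-cells $G_\mu$ and the paths $R_\mu$. By Step 2, we are forming the cobase change of $\GG_l\to\Sigma^lY$ along $\mu$. The object $Y$ is the $r$-fold delooping of an $E_r$-space with this presentation. That space is connected, by Step 3. So it is the $r$-fold loop space of its bar construction, which is an $r$-connected CW complex with one vertex, $|G_\mu|$ cells of dimension $r$, and equally many cells of dimension $r+1$. Such a complex is simply connected and acyclic, hence contractible. So $Y$ is a point, and again nothing changes.

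At the end of the list we have $W\simeq X\langle D_k\rangle=FD_{\le k}$.
\end{proof}

\end{document}
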